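\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Hereditarily lowerable systems]{A characterization of
hereditarily lowerable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A topological dynamical system $(X,T)$ is {\it hereditarily lowerable}
if each non-empty compact set $K$ has compact subsets of every entropy
between $0$ and the topological entropy of $K$. It is {\it
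D-hereditarily lowerable} if each non-empty Souslin set has subsets of
every dimensional entropy between $0$ and its own.

Both properties are characterized, with no assumption on the system.
The first one fails if and only if there are finite sets $F_i$ with
$|F_i|\to\infty$ such that, for each $\delta>0$ and some
$\ep=\ep(\delta)>0$, all but finitely many $F_i$ are
$(\lceil\delta\log|F_i|\rceil,\ep)$-separated. The second one holds if
and only if $X$ is a countable union of sets with finite dimensional
entropy; in particular it holds for each system with finite entropy.
The first property is strictly stronger than the second, and it need
not pass from a homeomorphism to its inverse.
\end{abstract}

\maketitle

\section{Introduction}

In this paper a {\it topological dynamical system} (TDS) $(X,T)$
consists of a non-empty compact metric space $X$ and a continuous map
$T:X\to X$, which need not be invertible. Shub and Weiss \cite{SW} and
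Lindenstrauss \cite{L1,L2} studied which values of entropy are taken
by the factors of a TDS. Huang, Ye and Zhang \cite{HYZ1,HYZ2} turned
to the values taken by its subsets. A set $K\subseteq X$ has a
topological entropy $h(T,K)$, which resembles upper box dimension, and
a dimensional entropy $h^B(T,K)$, which resembles Hausdorff dimension.
Accordingly they introduced two groups of notions.

\begin{defn}
Let $(X,T)$ be a TDS.
\begin{enumerate}
\item A non-empty compact set $K\subseteq X$ is {\it lowerable} if
each $h\in[0,h(T,K)]$ is the topological entropy of a non-empty
compact subset of $K$. The TDS is {\it hereditarily lowerable} if all
its non-empty compact subsets are lowerable.

\item A non-empty Souslin set $Z\subseteq X$ is {\it D-lowerable} if
each $h\in[0,h^B(T,Z)]$ is the dimensional entropy of a subset of $Z$.
The TDS is {\it D-hereditarily lowerable} if all its non-empty Souslin
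subsets are D-lowerable.
\end{enumerate}
\end{defn}

The main results of \cite{HYZ1} say that $X$ is lowerable when it has
finite entropy, and that a TDS is asymptotically $h$-expansive exactly
when it is hereditarily lowerable by means of sets with at most one
limit point. For homeomorphisms, the sequel \cite{HYZ2} shows that $X$
is always lowerable and D-lowerable, that asymptotically $h$-expansive
systems are D-hereditarily lowerable, and that some systems with
infinite entropy are not hereditarily lowerable. Recently Wang
\cite{W1} settled a question and a conjecture from \cite{HYZ2}: a
homeomorphism is hereditarily lowerable if it has finite entropy, and
it is not if it has an ergodic measure with infinite entropy. As is
pointed out in \cite{W1}, these two results do not classify the
systems with infinite entropy. So the following question remains.

\begin{ques}\label{q1}
Exactly which TDSs are hereditarily lowerable?
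\end{ques}

Less is known for dimensional entropy. It is asked in
\cite[Question 5]{HYZ2} whether every TDS is D-hereditarily lowerable.
Beyond the asymptotically $h$-expansive case, the best result we know
of is in \cite{W2}, in the setting of amenable groups. If the system
has finite entropy and tail entropy $a$, then a Souslin set with
dimensional entropy $H>a$ has, for each $h\in[0,H-a]$, a subset with
dimensional entropy in $[h,h+a]$.

\begin{ques}\label{q2}
Is each TDS with finite entropy D-hereditarily lowerable? Exactly
which TDSs have this property?
\end{ques}

We answer both questions completely, in the following terms.

\begin{defn}
Let $(X,T)$ be a TDS.
\begin{enumerate}
\item A sequence $\{F_i\}_{i\in\N}$ of non-empty finite subsets of $X$
is {\it explosive} if $|F_i|\to\infty$ and for each $\delta>0$ there
is $\ep>0$ such that $F_i$ is
$(\lceil\delta\log|F_i|\rceil,\ep)$-separated for all large $i$.

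\item A subset of $X$ is {\it $\sigma$-finite} if it is a countable
union of sets with finite dimensional entropy.
\end{enumerate}
\end{defn}

Infinite entropy means that for each $\delta$ some sequence of sets
has the separation property in (1). An explosive sequence has it for
all $\delta$ at once.

We prove that {\it a TDS is hereditarily lowerable iff it has no
explosive sequence} (Theorem \ref{main1}), and that {\it a TDS $(X,T)$
is D-hereditarily lowerable iff $X$ is $\sigma$-finite} (Theorem
\ref{main2}). The theorems are proved for an arbitrary compact,
respectively Souslin, subset in place of $X$. Each of them is a
dichotomy: if the property fails, then some compact set has infinite
entropy while its non-empty subsets have only the entropies $0$ and
$\infty$. As a consequence,
\begin{equation}\label{chain}
\begin{split}
\text{finite entropy}&\Longrightarrow\text{hereditarily lowerable}\\
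&\Longrightarrow\text{D-hereditarily lowerable}\\
&\Longrightarrow\text{all ergodic measures have finite entropy}.
\end{split}
\end{equation}
This contains the two theorems of \cite{W1}, and we show that none of
the arrows can be reversed. Moreover, hereditary lowerability passes
to factors and finite products, but not from a homeomorphism to its
inverse. Hence it is not determined by the invariant measures and
their entropies.

Several of our tools come from earlier work. Localizing entropy at a
point goes back to \cite{YZ}. The selection of consecutive leaves of a
tree in Lemma \ref{thin}, and its use in Proposition \ref{onelimit},
are due to Wang \cite[Lemmas 3.3 and 3.5]{W1} for zero-dimensional
systems; a metric version for other entropy scales appears in
\cite{HL}. Weighted covers are used as in Howroyd \cite{Ho} and Feng
and Huang \cite{FH}, and compact sets are extracted from Souslin sets
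by the classical capacitability argument (see \cite{Da}). Lowering a
dimension by percolation is an idea of Hawkes \cite{Ha} and Lyons
\cite{Ly}. The sets with no intermediate entropy in \cite{HYZ2,W1}
work because a finer resolution amplifies any positive entropy. Ours
do too, but they are built without a product structure or an invariant
measure.

\medskip
Section 2 fixes the notation. In section 3 we prove two converses of
the mass distribution principle. Question \ref{q1} is answered in
section 4, which does not depend on section 3, and Question \ref{q2}
is answered in section 5. The last section contains the consequences
and the examples.

\section{Preliminary}

Let $(X,T)$ be a TDS with metric $d$. For $n\in\N$ and $\ep>0$ put
$$d_n(x,y)=\max_{0\le i<n}d(T^ix,T^iy),\qquad
B_n(x,\ep)=\{y\in X:d_n(x,y)<\ep\},$$ and let $d_0=0$. We write $|F|$
for the cardinality of $F$. All measures are Borel, and all partitions
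are finite and Borel. For a partition $\alpha$, let $\|\alpha\|$ be
the largest diameter of its atoms and $\alpha(x)$ the atom containing
$x$. The {\it $\alpha$-name of length $n$} of $x$ is the word
$(\alpha(x),\dots,\alpha(T^{n-1}x))$.

\subsection{Topological entropy of subsets}\

A set is {\it $(n,\ep)$-separated} if $d_n(x,y)>\ep$ for any two
distinct points $x,y$ in it. For $E\subseteq X$ let $s_n(\ep,E)$ be the
largest cardinality of an $(n,\ep)$-separated subset of $E$, and
$N_n(\ep,E)$ the least number of sets with $d_n$-diameter at most $\ep$
which cover $E$. Then $s_n(\ep,E)\le N_n(\ep,E)\le s_n(\ep/2,E)$. For
$E\ne\emptyset$ set $s(\ep,E)=\limsup_n\frac1n\log s_n(\ep,E)$. The
{\it topological entropy} of $E$ is
$$h(T,E)=\sup_{\ep>0}s(\ep,E)
=\sup_{\ep>0}\limsup_{n\to\infty}\frac1n\log N_n(\ep,E).$$
Note that $s(\ep,E\cup E')=\max\{s(\ep,E),s(\ep,E')\}$.

Our countable compact sets will be assembled from finite pieces in the
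following way.

\begin{lem}\label{glue}
Let $x_0\in X$, let $F_i\subseteq B_i(x_0,1/i)$, $i\in\N$, be finite
sets and put $L=\{x_0\}\cup\bigcup_iF_i$. Then $L$ is compact and has
no limit point other than $x_0$. Moreover:
\begin{enumerate}
\item $N_n(\ep,E)\le1+\sum_{i<n}N_n(\ep,E\cap F_i)$ whenever
$E\subseteq L$ and $n\ge2/\ep$.
\item If $s\ge0$ and $N_n(1/i,F_i)\le2e^{sn}$ for all $n,i\in\N$, then
$h(T,L)\le s$.
\end{enumerate}
\end{lem}
\begin{proof}
The point $x_0$ and all $F_i$ with $i\ge n$ lie in $B_n(x_0,1/n)$.
This gives the first assertion and (1). In the situation of (2) we get
$N_n(\ep,L)\le1+\sum_{i<1/\ep}|F_i|+2ne^{sn}$ for $n\ge2/\ep$.
\end{proof}

\subsection{Dimensional entropy of subsets}\

For $Z\subseteq X$ and $s,\ep>0$ let
$$M^s_\ep(Z)=\inf\Big\{\sum_ie^{-sn_i}:
Z\subseteq\bigcup_iB_{n_i}(x_i,\ep)\Big\},$$ where the covers are at
most countable, $x_i\in X$ and $n_i\in\N$. This is countably
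subadditive in $Z$ and non-increasing in $s$ and in $\ep$. The {\it
dimensional entropy} of $Z$ is
$$h^B(T,Z)=\inf\{s>0:M^s_\ep(Z)=0\text{ for all }\ep>0\},$$
with $\inf\emptyset=\infty$. When the sum is small all $n_i$ are
large. So this is the usual description by balls of the entropy
defined by Bowen \cite{B} and used in \cite{HYZ1,HYZ2} (see
\cite[\S11]{P} or \cite{FH}).

\begin{prop}\label{basic}
Let $(X,T)$ be a TDS and $Z,Z_1,Z_2,\dots\subseteq X$.
\begin{enumerate}
\item $h^B(T,\bigcup_jZ_j)=\sup_jh^B(T,Z_j)$, and $h^B(T,Z)\le h(T,Z)$
if $Z\ne\emptyset$.
\item $h^B(T,TZ)\le h^B(T,Z)$, and $h^B(S,\pi Z)\le h^B(T,Z)$ for each
factor map $\pi:(X,T)\to(Y,S)$.
\item Each set with finite dimensional entropy is contained in a Borel
set with finite dimensional entropy.
\end{enumerate}
\end{prop}
\begin{proof}
(1) and (2) follow at once from the definitions. For (3) let
$h^B(T,Z)<s$, and let $G_m\supseteq Z$ be a union of balls
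$B_{n_i}(x_i,1/m)$ with $\sum_ie^{-sn_i}<1/m$. Then
$h^B(T,\bigcap_mG_m)\le s$.
\end{proof}

The next lemma lets us pass between balls and partitions in an
arbitrary TDS.

\begin{lem}\label{part}
For any $\ep,\eta>0$ there are $\rho,C>0$ and partitions $\beta_n$,
$n\in\N$, each finer than the preceding one, such that the atoms of
$\beta_n$ have $d_n$-diameter less than $\ep$ and each ball
$B_n(x,\rho)$ meets at most $Ce^{\eta n}$ of them.
\end{lem}
\begin{proof}
Take a finite open cover $\mathcal U$ by sets with diameter less than
$\ep$, and $m\in\N$ with $m|\mathcal U|\le e^{\eta m}$. By
\cite[Lemma 2]{B} there is a partition $\alpha$, finer than
$\bigvee_{i=0}^{m-1}T^{-i}\mathcal U$, such that no point belongs to
the closures of more than $m|\mathcal U|$ atoms. By compactness there
is $\rho>0$ such that each $d$-ball of radius $\rho$ meets at most
$e^{\eta m}$ atoms of $\alpha$. Put
$\beta_n=\bigvee_{0\le j<n/m}T^{-jm}\alpha$. Its atoms have
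$d_n$-diameter less than $\ep$, and $B_n(x,\rho)$ meets at most
$e^{\eta m\lceil n/m\rceil}\le e^{\eta m}e^{\eta n}$ of them.
\end{proof}

\section{Distribution principles}

The aim of this section is Theorem \ref{infmeasure}, which places a
measure with infinite local entropy on each Souslin set that is not
$\sigma$-finite. We fix a TDS $(X,T)$ and start with a standard fact.

\begin{lem}[{\bf Mass Distribution Principle}]\label{mass}
Let $\mu$ be a finite measure, $s>0$, and $A$ a set with positive outer
measure $\mu^*(A)$. Assume that for each $x\in A$ there is $m\in\N$
with $\mu(B_n(x,1/m))\le me^{-sn}$ for all $n\in\N$. Then
$h^B(T,A)\ge s$.
\end{lem}
\begin{proof}
A single $m$ serves all points of some $A'\subseteq A$ with
$\mu^*(A')>0$. A ball $B_n(y,\frac1{2m})$ which meets $A'$ has measure
at most $me^{-sn}$. Hence $M^s_{1/(2m)}(A)\ge\mu^*(A')/m>0$.
\end{proof}

Let $\tau_\ep(x,y)=\sup\{n\ge0:d_n(x,y)<\ep\}$, a lower
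semi-continuous function with values in $[0,\infty]$. For $s>0$ define
the {\it energy}
$$I_{s,\ep}(\mu)=\iint e^{s\tau_\ep(x,y)}\,d\mu(x)\,d\mu(y).$$
Since $\tau_\ep(x,y)\ge n$ means $y\in B_n(x,\ep)$, we have:
\begin{enumerate}
\item[(E1)] If $\mu(B_n(x,\ep))\le Ce^{-tn}$ for all $x$ and $n$, then
$I_{s,\ep}(\mu)<\infty$ for $0<s<t$.
\item[(E2)] If $\mu\ne0$ is carried by a compact set $L$ and
$I_{s,\ep}(\mu)<\infty$, then $h^B(T,L)\ge s$.
\end{enumerate}
For (E2) apply Lemma \ref{mass} to the points $x\in L$ with
$\int e^{s\tau_\ep(x,y)}d\mu(y)<\infty$.

\medskip
To produce measures we use weighted covers. Let $\{V_i\}_{i\in I}$ be
an at most countable family of open sets with weights $w_i>0$. A {\it
combination} is a sum $f=\sum_ic_i1_{V_i}$ with coefficients
$c_i\in[0,\infty)$, and its {\it cost} is $\sum_ic_iw_i$. It is {\it
finite} if only finitely many $c_i$ are non-zero. Let $W_w(A)$ be the
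infimum of the costs of the combinations with $f\ge1$ on $A$.

\begin{lem}\label{fatou}
Let $w,w'$ be weights on the same family. Assume that $w_i\le w_i'$
for all $i$ and that $\{i:w_i>\theta w'_i\}$ is finite for each
$\theta>0$. Then, for any sets $A_m\subseteq X$,
$$W_w\big(\liminf_mA_m\big)\le\sup_mW_{w'}(A_m).$$
\end{lem}
\begin{proof}
Let $a$ be a real number greater than the right side. For each $m$ let
$c^m_i$ be the coefficients of a combination which is at least $1$ on
$A_m$ and has $\sum_ic_i^mw_i'<a$. Along a subsequence $c_i^m\to c_i$
for every $i$, and $\sum_ic_iw_i'\le a$. Along this subsequence
$\sum_i|c_i^m-c_i|w_i\to0$, because the indices with
$w_i\le\theta w_i'$ contribute at most $2a\theta$ and the others are
finite in number. So for each $\eta>0$ there is an infinite set
$\Lambda\subseteq\N$ with
$\sum_{m\in\Lambda}\sum_i|c_i^m-c_i|w_i<\eta$. The combination with
coefficients $c_i+\sum_{m\in\Lambda}|c_i^m-c_i|$ is at least $1$ on
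$\bigcup_{m\in\Lambda}A_m\supseteq\liminf_mA_m$, and its $w$-cost is
at most $a+\eta$.
\end{proof}

For each $\ep>0$ and $n\in\N$ fix finitely many points $x$ such that
the balls $B_n(x,\ep/2)$ cover $X$. We call the corresponding balls
$B_n(x,\ep)$ the {\it $\ep$-tiles of order $n$}. Every ball
$B_n(y,\ep/2)$ lies in one of them. Tiles are always regarded as
indexed by their order and centre. Write $W^s_\ep$ for $W_w$ when the
family consists of all $\ep$-tiles and a tile of order $n$ has weight
$e^{-sn}$. The following is a version of \cite[Proposition 3.2]{FH}.

\begin{lem}\label{compare}
$M^{s+\delta}_{2\ep}(A)\le(e^\delta-1)^{-1}W^s_\ep(A)$ for all
$A\subseteq X$ and $s,\delta,\ep>0$.
\end{lem}
\begin{proof}
Put $\kappa=e^\delta-1$, so that $\sum_{n\ge1}\kappa e^{-\delta n}=1$.
Let $\sum_nf_n\ge1$ on $A$, where $f_n$ is a combination of tiles of
order $n$ whose coefficients add up to $b_n$. The sets
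$A_n=\{f_n\ge\kappa e^{-\delta n}\}$ cover $A$. Take a maximal set
$P_n\subseteq A_n$ with mutual $d_n$-distances at least $2\ep$. A tile
of order $n$ contains at most one point of $P_n$, so
$|P_n|\kappa e^{-\delta n}\le b_n$. The balls $B_n(x,2\ep)$, $x\in
P_n$, cover $A_n$, and
$\sum_n|P_n|e^{-(s+\delta)n}\le\kappa^{-1}\sum_nb_ne^{-sn}$.
\end{proof}

A non-empty Souslin set $Z$ is the image of a continuous map
$\varphi:\N^\N\to X$. Having fixed $\varphi$, we write
$$Z[m_1,\dots,m_r]=\varphi(\{u\in\N^\N:u_l\le m_l\text{ for }
1\le l\le r\}),$$ which is $Z$ if $r=0$. As $m\to\infty$, the sets
$Z[m_1,\dots,m_r,m]$ increase to $Z[m_1,\dots,m_r]$.

\begin{lem}\label{dual}
Let $Z$ be as above, $m_1,m_2,\ldots\in\N$, $a>0$, and let
$\{V_i\}_{i\in I}$ be a countable family of open sets with weights
$w_i$. Assume that each finite combination which is at least $1$ on
$Z[m_1,\dots,m_r]$ for all large $r$ has cost at least $a$. Then there
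is a probability measure $\mu$, carried by a compact subset of $Z$,
with $\mu(V_i)\le w_i/a$ for all $i\in I$.
\end{lem}
\begin{proof}
The set $K=\varphi(\prod_l\{1,\dots,m_l\})\subseteq Z$ is compact.
Each open $G\supseteq K$ contains $Z[m_1,\dots,m_r]$ for all large
$r$. Indeed, otherwise there are $u^r\in\N^\N$ with $u^r_l\le m_l$ for
$l\le r$ and $\varphi(u^r)\notin G$. A subsequence then converges to
some $u\in\prod_l\{1,\dots,m_l\}$ with $\varphi(u)\notin G$, which is
absurd. For a finite combination $f$ the set $\{f\ge1\}$ is open. Thus
each finite combination which is at least $1$ on $K$ has cost at least
$a$.

The probability measures on $K$ form a weak$^*$ compact convex set
$\mathcal M(K)$, on which $\mu\mapsto\mu(V_i)$ is lower
semi-continuous. So it is enough to meet the required inequalities for
$i$ in a finite set $J\subseteq I$. The set
$$Q=\{v\in\R^J:\text{some }\mu\in\mathcal M(K)\text{ has }
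\mu(V_i)\le v_i\text{ for all }i\in J\}$$ is closed and convex. If
$(w_i/a)_{i\in J}\notin Q$, then there is $c\in\R^J$ with
$$\sum_{i\in J}c_iw_i/a<b:=\inf_{v\in Q}\sum_{i\in J}c_iv_i.$$
As $Q$ is stable under increasing the coordinates, all $c_i\ge0$, and
so $b>0$. Dirac measures show that $\sum_{i\in J}(c_i/b)1_{V_i}\ge1$
on $K$. This combination has cost less than $a$, a contradiction.
\end{proof}

Feng and Huang \cite{FH} obtained the next result for compact sets,
and for Souslin sets in systems with finite entropy. We need it in
general.

\begin{prop}\label{frostman}
Let $Z$ be a Souslin set and $0<s<h^B(T,Z)$. Then there are
$\ep,C>0$, a compact set $K\subseteq Z$ and a probability measure
$\mu$ on $K$ with $\mu(B_n(x,\ep))\le Ce^{-sn}$ for all $x\in X$ and
$n\in\N$. In particular, $h^B(T,K)\ge s$.
\end{prop}
\begin{proof}
Choose $\delta,\ep>0$ with $M^{s+2\delta}_{4\ep}(Z)>0$. By Lemma
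\ref{compare}, $W^{s+\delta}_{2\ep}(Z)>a$ for some $a>0$. Put
$s_r=s+2^{-r}\delta$. There are finitely many tiles of each order, so
Lemma \ref{fatou} applies to the weights $e^{-s_rn}$ and
$e^{-s_{r+1}n}$. It allows us to choose $m_1,m_2,\dots$ successively
such that $W^{s_r}_{2\ep}(Z[m_1,\dots,m_r])>a$ for every $r$. Then
also $W^s_{2\ep}(Z[m_1,\dots,m_r])>a$. Now use Lemma \ref{dual},
recalling that $B_n(x,\ep)$ lies in a $2\ep$-tile of order $n$. The
last assertion follows from Lemma \ref{mass}.
\end{proof}

When $h^B(T,Z)=\infty$ this gives a measure for each $s$. The point of
the following theorem is that one measure serves all $s$.

\begin{thm}\label{infmeasure}
Let $Z$ be a Souslin set which is not $\sigma$-finite. Then there are
a probability measure $\mu$, carried by a compact subset of $Z$, and
numbers $\ep_j,C_j>0$ such that
$$\mu(B_n(x,\ep_j))\le C_je^{-jn}\quad\text{for all }x\in X
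\text{ and }j,n\in\N.$$
\end{thm}
\begin{proof}
We construct integers $m_1,m_2,\dots$ by induction. Once $m_j$ is
known, the {\it tiles of type $j$} are the $(1/m_j)$-tiles, labelled
with $j$. At stage $r$ we use the tiles of types $1,\dots,r$, and a
tile of type $j$ and order $n$ has weight
$$2^{m_j}e^{-(j+1/r)n}.$$
Let $W_r$ be the resulting set function. At stage $0$ there is no
tile, so $W_0(\emptyset)=0$ and $W_0(A)=\infty$ for $A\ne\emptyset$.
With $a_r=1+2^{-r}$, we require that
\begin{equation}\label{induct}
W_r(Z[m_1,\dots,m_r]\setminus S)\ge a_r\quad\text{for every
$\sigma$-finite set }S.
\end{equation}
This holds for $r=0$, as $Z$ is not $\sigma$-finite.

Assume \eqref{induct} for some $r\ge0$, and suppose that no $m\in\N$
can serve as $m_{r+1}$. Then for each $m$ there are a $\sigma$-finite
set $S_m$, a combination $f_m$ of tiles of types at most $r$, and a
combination $g_m$ of $(1/m)$-tiles such that
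$$f_m+g_m\ge1\quad\text{on }Z[m_1,\dots,m_r,m]\setminus S_m,$$
and their total cost at stage $r+1$, computed with $m_{r+1}=m$, is
less than $a_{r+1}$. Fix $\theta\in(a_{r+1}/a_r,1)$ and put
$$A_m=\{f_m\ge\theta\},\quad D_m=\{g_m\ge1-\theta\},\quad
A=\liminf_mA_m,\quad D=\limsup_mD_m.$$ A point of
$Z[m_1,\dots,m_r]\setminus\bigcup_mS_m$ lies in $A_m\cup D_m$ for all
large $m$. Hence
\begin{equation}\label{inclusion}
Z[m_1,\dots,m_r]\setminus\Big(D\cup\bigcup_mS_m\Big)\subseteq A.
\end{equation}

The combination $f_m/\theta$ is at least $1$ on $A_m$. Applying Lemma
\ref{fatou} to the weights of stages $r$ and $r+1$ on the tiles of
types at most $r$, we get $W_r(A)\le a_{r+1}/\theta<a_r$. (If $r=0$
then $A=\emptyset$.)

Next let $s=r+1+\frac1{r+1}$. The combination $g_m/(1-\theta)$ shows
that $W^s_{1/m}(D_m)\le2^{-m}a_{r+1}/(1-\theta)$. By Lemma
\ref{compare} the same bound holds for $M^{s+1}_{2/m}(D_m)$. So for
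each $\ep>0$ and each integer $l\ge2/\ep$,
$$M^{s+1}_\ep(D)\le\sum_{m\ge l}M^{s+1}_{2/m}(D_m)
\le\frac{2^{1-l}a_{r+1}}{1-\theta}.$$ Letting $l\to\infty$ we obtain
$h^B(T,D)\le s+1$. Thus $D\cup\bigcup_mS_m$ is $\sigma$-finite, and
\eqref{inclusion} contradicts \eqref{induct}. The induction is
complete.

Finally take the tiles of all types, and give a tile of type $j$ and
order $n$ the weight $2^{m_j}e^{-jn}$, which exceeds its weight at
every stage. A finite combination involves only types at most $r$ when
$r$ is large. So \eqref{induct} with $S=\emptyset$ gives the
hypothesis of Lemma \ref{dual} with $a=1$. The theorem follows with
$\ep_j=1/(2m_j)$ and $C_j=2^{m_j}$.
\end{proof}

\section{A TDS is hereditarily lowerable iff it has no explosive
sequence}

This section answers Question \ref{q1}. Fix a TDS $(X,T)$. It is
convenient to express the absence of explosive sequences in a compact
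set $K$ by the following covering condition.

\medskip
\begin{enumerate}
\item[(C)] For each sequence $\{\ep_j\}_{j\in\N}$ of positive numbers
there is $k\in\N$ such that, for all large $n$, the set $K$ is covered
by at most $e^n$ balls of the form $B_{\lceil n/j\rceil}(x,\ep_j)$
with $x\in X$ and $1\le j\le k$.
\end{enumerate}

\medskip
\noindent Here $j$ may vary from ball to ball. Clearly (C) passes to
subsets.

\begin{lem}\label{cover}
If a non-empty compact set $K$ contains no explosive sequence, then it
satisfies {\rm (C)}.
\end{lem}
\begin{proof}
Suppose that (C) fails for $\{\ep_j\}$. For each $k$ pick $n_k\ge k$
such that no cover as in (C) exists for this $k$ and $n=n_k$. Let
$F_k\subseteq K$ be a maximal set such that
$d_{\lceil n_k/j\rceil}(x,y)\ge\ep_j$ for all distinct $x,y\in F_k$
and all $j\le k$. It is finite, and by maximality the balls
$B_{\lceil n_k/j\rceil}(x,\ep_j)$ with $x\in F_k$ and $j\le k$ cover
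$K$. Hence $|F_k|>e^{n_k}/k\ge e^{n_k/2}$. Given $\delta>0$, take
$j\ge2/\delta$. For $k\ge j$ we have $n_k/j\le\delta\log|F_k|$, so
$F_k$ is $(\lceil\delta\log|F_k|\rceil,\ep_j/2)$-separated. Thus
$\{F_k\}$ is explosive.
\end{proof}

We shall use (C) in the following form.

\begin{lem}\label{concentrate}
Let $K$ be a compact set satisfying {\rm (C)}, let $b>0$, let
$n_i\to\infty$ be positive numbers and $\nu_i$ probability measures on
$K$. Then there is $\delta>0$ with the following property. After
passing to a subsequence and renumbering, for each $i$ some Borel set
has $\nu_i$-measure at least $e^{-bn_i}$ and
$d_{\lceil\delta n_i\rceil}$-diameter at most $1/i$.
\end{lem}
\begin{proof}
It suffices to find $\delta>0$ such that, for every $\rho>0$, there
are infinitely many $i$ for which some ball
$B_{\lceil\delta n_i\rceil}(x,\rho)$ has $\nu_i$-measure at least
$e^{-bn_i}$. Suppose that none of the numbers $\delta_j=b/(2j)$ has
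this property. Then for each $j$ there is $\ep_j>0$ such that, for all
large $i$, every ball $B_{\lceil\delta_jn_i\rceil}(x,\ep_j)$ has
$\nu_i$-measure less than $e^{-bn_i}$. Let $k$ be given by (C), take
$i$ large and put $n=\lfloor bn_i\rfloor\ge bn_i/2$. Since
$n/j\ge\delta_jn_i$, the set $K$ is covered by at most $e^{bn_i}$
balls, each with $\nu_i$-measure less than $e^{-bn_i}$. This is
impossible.
\end{proof}

The first step of the lowering goes from a possibly infinite entropy
to a finite one.

\begin{prop}\label{tofinite}
Let $K$ be a non-empty compact set satisfying {\rm (C)} and
$0<h<h(T,K)$. Then there is a compact set $L\subseteq K$ with a unique
limit point such that $h<h(T,L)<\infty$.
\end{prop}
\begin{proof}
Choose $a>h$ and $b,\ep>0$ with $s(\ep,K)>a+b$. There is $x_0\in K$
such that $s(\ep,K\cap V)>a+b$ for each neighbourhood $V$ of $x_0$,
since otherwise a finite subcover would give $s(\ep,K)\le a+b$. Hence
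there are integers $n_i\to\infty$ and $(n_i,\ep)$-separated sets
$E_i\subseteq K\cap B_i(x_0,1/i)$ with $|E_i|\ge e^{(a+b)n_i}$. These
properties survive the passage to a subsequence.

Apply Lemma \ref{concentrate} to the uniform measures on the sets
$E_i$. We obtain $\delta>0$ and, after renumbering, sets
$F_i\subseteq E_i$ with $|F_i|=\lceil e^{an_i}\rceil$ and with
$d_{\lceil\delta n_i\rceil}$-diameter at most $1/i$. If
$n\le\delta n_i$ then $N_n(1/i,F_i)=1$, and if $n>\delta n_i$ then
$N_n(1/i,F_i)\le|F_i|\le2e^{an/\delta}$. By Lemma \ref{glue} the set
$L=\{x_0\}\cup\bigcup_iF_i$ is compact and $h(T,L)\le a/\delta$. Also
$h(T,L)\ge s(\ep,L)\ge a$. In particular $L$ is infinite, so $x_0$ is
its unique limit point.
\end{proof}

The second step lowers a finite entropy. We follow Wang's method
\cite{W1}. Only a bounded number of times need to be controlled, and
this lets us build the tree from separated sets instead of clopen
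partitions.

\begin{lem}\label{thin}
Let $E\subseteq X$ be non-empty with $H=h(T,E)<\infty$. Let
$0<4\eta<h<H$, and let $\ep>0$ satisfy $s(\ep,E)>H-\eta$. Then for each
$\rho>0$ there are arbitrarily large $n$ for which $E$ has an
$(n,\ep)$-separated subset $F$ with
$$|F|\ge e^{(h-4\eta)n}\quad\text{and}\quad
N_t(\rho,F)\le2e^{ht}\ \text{for all }t\in\N.$$
\end{lem}
\begin{proof}
Fix an integer $q\ge h/\eta$ and put $\rho'=\rho/(2q)$. For
arbitrarily large $n$ there is an $(n,\ep)$-separated set $P\subseteq
E$ with $|P|\ge e^{(H-\eta)n}$. Set $t_l=\lceil ln/q\rceil$ for
$0\le l\le q$. For $1\le l\le q$ take a maximal
$(t_l,\rho')$-separated set $P_l\subseteq P$ and a map $p_l:P\to P_l$
with $d_{t_l}(x,p_lx)\le\rho'$. Let $\alpha_l$ be the partition of $P$
into the fibres of $p_l\circ p_{l+1}\circ\dots\circ p_q$. Then
$\alpha_{l+1}$ is finer than $\alpha_l$, and the atoms of $\alpha_l$
have $d_{t_l}$-diameter at most $2q\rho'=\rho$. As $s(\rho',E)\le H$,
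for large $n$ we have
$$|\alpha_l|\le s_{t_l}(\rho',E)\le e^{(Hl/q+\eta)n}\qquad(1\le l\le q).$$

Order $P$ so that each atom of each $\alpha_l$ is an interval. Put
$M=\lceil e^{(h-4\eta)n}\rceil$ and take $R=\lfloor|P|/M\rfloor$
disjoint blocks of $M$ consecutive points. For large $n$ we have
$R\ge\frac14e^{(H-h+3\eta)n}$. Let $b_l(F)$ be the number of atoms of
$\alpha_l$ which meet the block $F$. Exactly $|\alpha_l|-1$ pairs of
adjacent points of $P$ lie in different atoms of $\alpha_l$, and $F$
contains $b_l(F)-1$ of these pairs. Hence
$$\sum_F\sum_{l=1}^q\frac{b_l(F)-1}{|\alpha_l|}\le q.$$
So some block $F$ satisfies, for all $1\le l\le q$,
$$b_l(F)\le1+\frac{q|\alpha_l|}R\le1+4qe^{(Hl/q-H+h-2\eta)n}
\le1+4qe^{(hl/q-2\eta)n}.$$ If $t_{l-1}<t\le t_l$, then
$hln/q\le ht+\eta n$, and so
$$N_t(\rho,F)\le b_l(F)\le1+4qe^{-\eta n}e^{ht}\le2e^{ht}$$
once $e^{\eta n}\ge4q$. If $t>n$ then $N_t(\rho,F)\le M\le2e^{ht}$.
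\end{proof}

\begin{prop}\label{onelimit}
Let $L$ be a compact set with a unique limit point $x_0$, and let
$0<h<H=h(T,L)<\infty$. Then $L$ has a compact subset with entropy $h$.
\end{prop}
\begin{proof}
The set $L_i=L\cap B_i(x_0,1/i)$ differs from $L$ by a finite set, so
$s(\ep,L_i)=s(\ep,L)$ for all $\ep$. For each integer $m>4/h$ choose
$\ep_m$ with $s(\ep_m,L)>H-1/m$. Let $m(1),m(2),\dots$ be a sequence
of such integers in which each of them occurs infinitely often. Lemma
\ref{thin}, applied to $L_i$ with $\eta=1/m(i)$ and $\rho=1/i$, gives
$n_i\ge i$ and an $(n_i,\ep_{m(i)})$-separated set $F_i\subseteq L_i$
with $|F_i|\ge e^{(h-4/m(i))n_i}$ and $N_t(1/i,F_i)\le2e^{ht}$ for all
$t$. By Lemma \ref{glue}, $L'=\{x_0\}\cup\bigcup_iF_i$ is compact and
$h(T,L')\le h$. On the other hand $s(\ep_m,L')\ge h-4/m$ for every
$m>4/h$. Thus $h(T,L')=h$.
\end{proof}

Now we turn to the obstruction.

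\begin{prop}\label{bad1}
If a compact set $K$ contains an explosive sequence, then there is a
compact set $L\subseteq K$ with a unique limit point such that
$h(T,L)=\infty$ and $h(T,E)\in\{0,\infty\}$ for each non-empty
$E\subseteq L$.
\end{prop}
\begin{proof}
Let $\{F_i\}$ be explosive in $K$ and put $n_i=\log|F_i|$. For each
$k\in\N$ take a partition $\alpha_k$ with $\|\alpha_k\|\le1/k$ and
$\gamma_k>0$ with $\gamma_k(1+\log|\alpha_k|)\le2^{-k-1}$. Declare two
points of $F_i$ equivalent if for every $k$ they have the same
$\alpha_k$-name of length $\lfloor\gamma_kn_i\rfloor$. There are at
most $\prod_k|\alpha_k|^{\gamma_kn_i}\le e^{n_i/2}$ classes. So some
class $G_i$ has at least $e^{n_i/2}$ points, and
\begin{equation}\label{silent}
N_n(1/k,G_i)=1\quad\text{whenever }1\le n\le\gamma_kn_i.
\end{equation}
In particular the diameters of the sets $G_i$ tend to $0$. Passing to
a subsequence, we may assume that $G_i\subseteq B_i(x_0,1/i)$ for some
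$x_0\in K$ and all $i$. Put $L=\{x_0\}\cup\bigcup_iG_i$.

Call $E\subseteq L$ {\it large} if there is $c>0$ with
$|E\cap G_i|\ge e^{cn_i}$ for infinitely many $i$. Since $\{F_i\}$ is
explosive, such a set has $h(T,E)\ge c/\delta$ for every $\delta>0$,
that is, $h(T,E)=\infty$. The set $L$ itself is large. It remains to
show that each $E\subseteq L$ with positive entropy is large.

For such a set there are $k\in\N$ and $a>0$ with
$N_n(1/k,E)>1+ne^{an}$ for infinitely many $n\ge2k$. By Lemma
\ref{glue} (1), for each of these $n$ there is $i=i(n)$ with
$N_n(1/k,E\cap G_i)>e^{an}$. Then $n>\gamma_kn_i$ by \eqref{silent},
and so
$$|E\cap G_i|>e^{an}\ge e^{a\gamma_kn_i}.$$
As each $G_i$ is finite, the first inequality forces $i(n)\to\infty$.
Hence $E$ is large.
\end{proof}

Question \ref{q1} is answered by the case $K=X$ of the following
theorem.

\begin{thm}\label{main1}
Let $(X,T)$ be a TDS and $K\subseteq X$ a non-empty compact set. The
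following statements are equivalent.
\begin{enumerate}
\item Each non-empty compact subset of $K$ is lowerable.
\item There is no compact set $L\subseteq K$ with $h(T,L)=\infty$ all
of whose non-empty subsets have entropy $0$ or $\infty$.
\item $K$ contains no explosive sequence.
\item $K$ satisfies {\rm (C)}.
\end{enumerate}
They hold whenever $h(T,K)<\infty$. When they hold, each
$0\le h<h(T,K)$ is the entropy of a non-empty compact subset of $K$
with at most one limit point.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is clear, (2)$\Rightarrow$(3) is Proposition
\ref{bad1}, and (3)$\Rightarrow$(4) is Lemma \ref{cover}. Assume (4),
and let $K'\subseteq K$ be non-empty and compact. Then $K'$ satisfies
(C). The values $0$ and $h(T,K')$ are attained by a singleton and by
$K'$. By Propositions \ref{tofinite} and \ref{onelimit}, each value
between them is attained by a compact subset of $K'$ with a unique
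limit point. This proves (1) and the last assertion. Finally, an
explosive sequence in $K$ gives $h(T,K)\ge1/\delta$ for all
$\delta>0$, so (3) holds if $h(T,K)<\infty$.
\end{proof}

\section{A TDS is D-hereditarily lowerable iff it is $\sigma$-finite}

This section answers Question \ref{q2}. Countable sets have zero
dimensional entropy, so the constructions of section 4 are of no use
here. Instead, both the lowering and the obstruction come from random
subsets. Their entropy is bounded from below by the usual second
moment method, in the following form. As before, $(X,T)$ is a fixed
TDS.

\begin{lem}\label{sieve}
Let $\mu$ be a probability measure on a compact set $K\subseteq X$.
Let $Y_1,Y_2,\dots$ be independent random Borel subsets of $X$, each
with finitely many possible values, and let $\xi_1,\xi_2,\dots$ be
partitions. Assume that $\PP(x\in Y_i)=p_i>0$ for all $x\in X$, and
that the events $\{x\in Y_i\}$ and $\{y\in Y_i\}$ are independent
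whenever $\xi_i(x)\ne\xi_i(y)$. Put
$$R(x,y)=\prod_{i:\,\xi_i(x)=\xi_i(y)}p_i^{-1},\qquad
L=\bigcap_{m\in\N}\overline{K\cap Y_1\cap\dots\cap Y_m}.$$ If
$s,\ep>0$ and
$$J=\iint R(x,y)e^{s\tau_\ep(x,y)}\,d\mu(x)\,d\mu(y)<\infty,$$
then $h^B(T,L)\ge s$ on an event with positive probability.
\end{lem}
\begin{proof}
Let $\nu_m$ be the random measure with density
$\prod_{i\le m}p_i^{-1}1_{Y_i}$ with respect to $\mu$. The number
$p_i^{-2}\PP(x,y\in Y_i)$ equals $1$ if $\xi_i(x)\ne\xi_i(y)$, and it
is always at most $p_i^{-1}$. Hence
$$\E\,\nu_m(X)=1,\qquad \nu_m(X)^2\le I_{s,\ep}(\nu_m),\qquad
\E\,I_{s,\ep}(\nu_m)\le J.$$ The Paley--Zygmund inequality gives
$\PP(\nu_m(X)\ge\frac12)\ge\frac1{4J}$, and Markov's inequality gives
$\PP(I_{s,\ep}(\nu_m)>8J^2)\le\frac1{8J}$. So for each $m$ the event
$$\tfrac14\le\nu_m(X)^2\le I_{s,\ep}(\nu_m)\le8J^2$$
has probability at least $\frac1{8J}$. With at least the same
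probability it occurs for infinitely many $m$. In that case a
subsequence of these $\nu_m$ converges weakly to a measure $\nu\ne0$
carried by $L$. By the lower semi-continuity of $\tau_\ep$ we have
$I_{s,\ep}(\nu)\le8J^2$. Now use (E2).
\end{proof}

\begin{prop}\label{percolate}
Let $K$ be a compact set with $H=h^B(T,K)<\infty$. Then for each
$0<h<H$ there is a compact set $K_h\subseteq K$ with $h^B(T,K_h)=h$.
\end{prop}
\begin{proof}
We first show that for any $0<a<b<H$ there is a compact set
$L\subseteq K$ with $a\le h^B(T,L)\le b$. Put
$$\eta=\frac{b-a}4,\qquad\lambda=H-2\eta-a=H+2\eta-b>0.$$
By Proposition \ref{frostman} with $s=H-\eta$ and by (E1), there are
$\ep>0$ and a probability measure $\mu$ on $K$ with
$I_{a+\lambda,\ep}(\mu)<\infty$. Take $\rho$, $C$ and $\beta_n$ from
Lemma \ref{part} for $\ep$ and $\eta$. Keep each atom of each
$\beta_n$ with probability $e^{-\lambda}$, all choices being
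independent, and let $Y_n$ be the union of the kept atoms of
$\beta_n$. Define $R$ and $L$ as in Lemma \ref{sieve}, with
$\xi_n=\beta_n$. Since $\beta_n(x)=\beta_n(y)$ implies
$n\le\tau_\ep(x,y)$, we have $R\le e^{\lambda\tau_\ep}$. So
$h^B(T,L)\ge a$ with positive probability.

For the upper bound, say that a ball $B_n(x,\rho')$ with
$\rho'\le\rho$ {\it survives} if it meets $Y_1\cap\dots\cap Y_n$. This
set is a union of atoms of $\beta_n$, and it contains a given atom
with probability $e^{-\lambda n}$. Hence the ball survives with
probability at most $Ce^{(\eta-\lambda)n}$. A ball which meets $L$
survives, because it is open. For each integer $m\ge1/\rho$ fix a
cover of $K$ by balls $B_{n_i}(x_i,1/m)$ with
$\sum_ie^{-(H+\eta)n_i}<2^{-m}$, and let $\Sigma_m$ be the sum of
$e^{-bn_i}$ over its surviving balls. Then
$$\E\,\Sigma_m\le C\sum_ie^{(\eta-\lambda-b)n_i}
=C\sum_ie^{-(H+\eta)n_i}<C2^{-m}.$$ So $\Sigma_m\to0$ almost surely.
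As $M^b_{1/m}(L)\le\Sigma_m$, we get $h^B(T,L)\le b$ almost surely.
Thus some realization of $L$ satisfies both bounds.

Now let $0<h<H$. By compactness and Proposition \ref{basic} (1) there
is $x_0\in K$ such that each of the sets
$K^i=\{x\in K:d(x,x_0)\le1/i\}$ has dimensional entropy greater than
$h$. The first part gives compact sets $L_i\subseteq K^i$ with
$\frac i{i+1}h\le h^B(T,L_i)\le h$. Then
$K_h=\{x_0\}\cup\bigcup_iL_i$ is compact, and $h^B(T,K_h)=h$ by
Proposition \ref{basic} (1).
\end{proof}

For the obstruction we make a random guess of a long coarse name from
a short fine one, and keep the points for which all guesses are right.

\begin{prop}\label{bad2}
Let $\mu$ be a probability measure on a compact set $K$. Assume that
for each $s>0$ there is $\ep>0$ with $I_{s,\ep}(\mu)<\infty$. Then
there is a compact set $L\subseteq K$ with $h^B(T,L)=h(T,L)=\infty$
such that each non-empty $E\subseteq L$ satisfies
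$$h^B(T,E)\in\{0,\infty\}\quad\text{and}\quad h(T,E)\in\{0,\infty\}.$$
\end{prop}
\begin{proof}
The measure $\mu$ is non-atomic, so $X$ is infinite. For $k\in\N$ take
a partition $\alpha_k$ with $\|\alpha_k\|<1/k$ and $|\alpha_k|\ge2$,
and put $\lambda_k=2k\log|\alpha_k|$. Choose $\ep_k>0$ with
$I_{2^{k+2}\lambda_k,\ep_k}(\mu)<\infty$. By dominated convergence
there is $j_k\in\N$ such that the function
$$u_k=2\lambda_k\tau_{\ep_k}1_{\{\tau_{\ep_k}\ge2^{j_k}\}}$$
on $X\times X$ satisfies $\iint\exp(2^{k+1}u_k)\,d\mu\,d\mu\le2$.
Choose also $\ep_0>0$ with $I_{2,\ep_0}(\mu)<\infty$, and put
$u_0=\tau_{\ep_0}$. Since $\sum_{k\ge0}2^{-k-1}=1$, convexity gives
\begin{equation}\label{jensen}
\iint\exp\Big(\sum_{k\ge0}u_k\Big)d\mu\,d\mu
\le\sum_{k\ge0}2^{-k-1}\iint\exp(2^{k+1}u_k)\,d\mu\,d\mu<\infty.
\end{equation}

For $k\in\N$ let $\rho_k$, $C_k$ and $\beta^k_n$ be given by Lemma
\ref{part} for $\ep_k$ and $\eta=1$. For $j\ge j_k$ put
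$\xi_{k,j}=\beta^k_{2^j}$. To each atom $B$ of $\xi_{k,j}$ assign a
uniformly distributed word $w_{k,j}(B)$ of length $k2^{j+1}$ over the
alphabet $\alpha_k$, all choices being independent. Let
$$Y_{k,j}=\{x\in X:\text{the $\alpha_k$-name of length $k2^{j+1}$ of
$x$ is }w_{k,j}(\xi_{k,j}(x))\}.$$ Enumerated in any order, these sets
are as in Lemma \ref{sieve}, with $p_{k,j}=e^{-\lambda_k2^j}$. If
$\xi_{k,j}(x)=\xi_{k,j}(y)$, then
$2^{j_k}\le2^j\le\tau_{\ep_k}(x,y)$. For fixed $k$, the sum of
$\lambda_k2^j$ over all such $j$ is therefore at most $u_k(x,y)$. Hence
$R\le\exp(\sum_{k\ge1}u_k)$. By \eqref{jensen}, Lemma \ref{sieve}
applies with $s=1$ and $\ep=\ep_0$. So we can fix a realization for
which the compact set $L\subseteq K$ of that lemma has $h^B(T,L)\ge1$.
Note that $L\subseteq\overline{Y_{k,j}}$ for all $k$ and $j\ge j_k$.

\medskip
\noindent{\bf Claim.} If $k\in\N$, $n\ge2^{j_k}$ and $x\in X$, then
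$L\cap B_n(x,\rho_k)$ is covered by at most $C_ke^n$ balls of the form
$B_{kn}(y,1/k)$.

\medskip
Let $2^j\le n<2^{j+1}$. The set $L$ is covered by the sets
$\overline{B\cap Y_{k,j}}$ with $B\in\xi_{k,j}$. All points of
$B\cap Y_{k,j}$ have the same $\alpha_k$-name of length $kn$, so the
closure of this set has $d_{kn}$-diameter at most $\|\alpha_k\|<1/k$.
If this closure meets $B_n(x,\rho_k)$, then $B$ meets the open ball
$B_{2^j}(x,\rho_k)$. This happens for at most $C_ke^{2^j}\le C_ke^n$
atoms $B$, which proves the claim.

Let $E\subseteq L$ be non-empty, and suppose that $h^B(T,E)<s<\infty$.
Fix $k$. We can cover $E$ by balls $B_{n_i}(x_i,\rho_k)$ with
$\sum_ie^{-sn_i}$ as small as we like, and then all $n_i\ge2^{j_k}$.
The claim yields
$$M^{(s+1)/k}_{1/k}(E)\le\sum_iC_ke^{n_i}e^{-(s+1)n_i}
=C_k\sum_ie^{-sn_i}.$$ So $M^{(s+1)/k}_{1/k}(E)=0$ for every $k$,
which implies $h^B(T,E)=0$.

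Similarly, suppose that $h(T,E)<s<\infty$. For fixed $k$ and large $n$
the set $E$ is covered by at most $e^{sn}$ balls $B_n(x,\rho_k)$, so
$N_{kn}(2/k,E)\le C_ke^{(s+1)n}$. As $N_n$ is non-decreasing in $n$,
we get $s(2/k,E)\le(s+1)/k$ for every $k$. Hence $h(T,E)=0$.

Finally, $h(T,L)\ge h^B(T,L)\ge1$, so both entropies of $L$ are
infinite.
\end{proof}

The {\it lower local entropy} \cite{BK,FH} of a probability measure
$\mu$, not necessarily invariant, at a point $x$ is
$$\underline h_\mu(T,x)=\lim_{\ep\to0+}\liminf_{n\to\infty}
-\frac1n\log\mu(B_n(x,\ep)).$$ Question \ref{q2} is answered by the
case $Z=X$ of the following theorem.

\begin{thm}\label{main2}
Let $(X,T)$ be a TDS and $Z\subseteq X$ a non-empty Souslin set. The
following statements are equivalent.
\begin{enumerate}
\item Each non-empty Souslin subset of $Z$ is D-lowerable.
\item There is no compact set $L\subseteq Z$ with $h^B(T,L)=\infty$
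all of whose non-empty subsets have dimensional entropy $0$ or
$\infty$.
\item $Z$ is $\sigma$-finite.
\item Each probability measure $\mu$ on $X$ has
$\underline h_\mu(T,x)<\infty$ for $\mu$-a.e. $x\in Z$.
\end{enumerate}
They hold whenever $h^B(T,Z)<\infty$. When they hold, each
$0\le h<h^B(T,Z)$ is the dimensional entropy of a non-empty compact
subset of $Z$.
\end{thm}
\begin{proof}
(1)$\Rightarrow$(2) is clear. Suppose that (3) fails, and let $\mu$ be
given by Theorem \ref{infmeasure}. Its lower local entropy is infinite
everywhere, so (4) fails. By (E1) it satisfies the hypothesis of
Proposition \ref{bad2}, so (2) fails as well.

Now assume (3). By Proposition \ref{basic} (3), $Z$ is covered by
Borel sets $G_j$, $j\in\N$, with finite dimensional entropy. The set
$\{x\in G_j:\underline h_\mu(T,x)=\infty\}$ is $\mu$-null for any
probability measure $\mu$, since otherwise Lemma \ref{mass} would give
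$h^B(T,G_j)\ge s$ for all $s$. This proves (4).

To prove (1), let $Z'\subseteq Z$ be a non-empty Souslin set. The
values $0$ and $h^B(T,Z')$ are attained by a singleton and by $Z'$. If
$0<h<h^B(T,Z')$, then for some $j$ the Souslin set $Z'\cap G_j$ has
dimensional entropy greater than $h$. By Proposition \ref{frostman} it
contains a compact set $K$ with $h<h^B(T,K)<\infty$. By Proposition
\ref{percolate}, $K$ has a compact subset with dimensional entropy
$h$. This gives (1) and the last assertion. Of course (3) holds when
$h^B(T,Z)<\infty$.
\end{proof}

\section{Relations between the properties, and examples}

We first compare the two properties and show that they are preserved
by some operations. Then we give the examples announced in the
introduction.

\begin{cor}
The implications \eqref{chain} hold for every TDS.
\end{cor}
\begin{proof}
The first implication is part of Theorem \ref{main1}. If $(X,T)$ is
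not D-hereditarily lowerable, then $X$ is not $\sigma$-finite. Theorem
\ref{infmeasure}, (E1) and Proposition \ref{bad2} then give a compact
set which is not lowerable. This proves the second implication.

For the third, let $X$ be $\sigma$-finite and $\mu$ an ergodic
invariant probability measure. Some Borel set $G$ with $\mu(G)>0$ has
finite dimensional entropy. The Souslin set $Y=\bigcup_{n\ge0}T^nG$ is
$\mu$-measurable and $Y\subseteq T^{-1}Y$, so $\mu(Y)=1$. By
\cite[Theorem 1]{B}, the entropy of an invariant probability measure
is at most the dimensional entropy of any set with full measure. With
Proposition \ref{basic} this gives
$h_\mu(T)\le h^B(T,Y)=h^B(T,G)<\infty$.
\end{proof}

For principal factor maps with finite entropy, the preservation of
hereditary lowerability was proved in \cite[Proposition 7.8]{HYZ1}. In
passing to a factor no such assumption is needed.

\begin{cor}
A factor of a hereditarily lowerable (resp. D-hereditarily lowerable)
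TDS has the same property. A product of two hereditarily lowerable
TDSs is hereditarily lowerable.
\end{cor}
\begin{proof}
Given an explosive sequence in a factor, choose one preimage of each
of its points. By uniform continuity of the factor map, the lifted
sequence is explosive. The image of a $\sigma$-finite set under a
factor map is $\sigma$-finite by Proposition \ref{basic} (2). So the
first assertion follows from Theorems \ref{main1} and \ref{main2}.

Let $X$ and $Y$ satisfy (C), give $X\times Y$ the maximum metric, and
suppose that $\{F_i\}$ is explosive in $X\times Y$. Put
$n_i=\log|F_i|$. Apply Lemma \ref{concentrate} with $b=1/4$ to the
$X$-marginals of the uniform measures on $F_i$. This selects subsets
with at least $e^{3n_i/4}$ points, and we apply the lemma again to the
$Y$-marginals of the uniform measures on them. Along a subsequence we
obtain subsets of $F_i$ with at least $e^{n_i/2}$ points whose
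$d_{\lceil\delta n_i\rceil}$-diameters tend to $0$, for some fixed
$\delta>0$. This is impossible for an explosive sequence.
\end{proof}

The examples are homeomorphisms of zero-dimensional spaces, all built
over the same alphabet. Let $A_j$, $j\in\N$, be disjoint sets with
$|A_j|=2^{4^j}$, and put $A=\{*\}\cup\bigcup_jA_j$. Define
$\iota(a)=j$ for $a\in A_j$ and $\iota(*)=\infty$. The metric given by
$d_A(a,a')=1/\min\{\iota(a),\iota(a')\}$ for $a\ne a'$ makes $A$
compact. On $A^\Z$ we use the left shift $S$ and the metric
$d(x,y)=\sup_n2^{-|n|}d_A(x_n,y_n)$. Each non-empty closed
shift-invariant set $\Omega\subseteq(\N\cup\{\infty\})^\Z$ defines a
sub-system
$$X_\Omega=\{x\in A^\Z:(\iota(x_n))_{n\in\Z}\in\Omega\}.$$
Let $\pi_k$ replace each letter $a$ with $\iota(a)>k$ by $*$, so that
$q_k=1+|A_1|+\dots+|A_k|$ letters remain. Then
\begin{equation}\label{window}
\pi_kx=\pi_ky\text{ on }[-k,n+k]\quad\Longrightarrow\quad
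d_n(x,y)\le1/k.
\end{equation}
Write $X_+$ (resp. $X_-$) for $X_\Omega$ when $\Omega$ consists of all
non-decreasing (resp. non-increasing) sequences.

\begin{ex}
The TDS $(X_+,S)$ has infinite entropy and is hereditarily lowerable.
\end{ex}

The entropy is infinite because $X_+$ contains each full shift
$A_j^\Z$. Suppose that $\{F_i\}$ is explosive in $X_+$, and put
$n_i=\log|F_i|$. Choose $k$ such that $F_i$ is
$(\lceil n_i\rceil,1/k)$-separated for large $i$. Then choose
$\delta>0$ with $\delta\log q_k<1$, and $l\ge k$ such that $F_i$ is
$(\lceil\delta n_i\rceil,1/l)$-separated for large $i$.

Let $i$ be large and let $x,y\in F_i$ satisfy $\pi_kx=\pi_ky$ on
$[-l,\lceil\delta n_i\rceil+l]$. If this common word contains no $*$,
then $x$ and $y$ agree on this interval, so $x=y$ by \eqref{window}
and the choice of $l$. If it contains $*$, then by monotonicity
$\pi_kx=\pi_ky$ on $[-l,\infty)$, so $x=y$ by \eqref{window} and the
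choice of $k$. Hence $e^{n_i}=|F_i|\le q_k^{\delta n_i+2l+2}$, which
is false for large $i$. By Theorem \ref{main1}, $(X_+,S)$ is
hereditarily lowerable.

\begin{ex}
The inverse system $(X_+,S^{-1})$ is D-hereditarily lowerable but not
hereditarily lowerable.
\end{ex}

Reversing the coordinates conjugates this system to $(X_-,S)$. Apart
from the fixed point $(\dots,*,*,\dots)$, each point of $X_-$ lies in
one of the sets $X^k=\{x\in X_-:\iota(x_k)\le k\}$, $k\in\N$. From
coordinate $k$ on, the points of $X^k$ use only letters of
$A_1\cup\dots\cup A_k$. So \eqref{window} gives
$N_n(1/l,X^k)\le q_l^{l+k}q_k^{n+l+1}$ for all $l$ and $n$, whence
$h(S,X^k)\le\log q_k$. Thus $X_-$ is $\sigma$-finite, and it is
D-hereditarily lowerable by Theorem \ref{main2}.

For $1\le j\le i$ fix a bijection $u\mapsto u^{(j)}$ from
$\{0,1\}^{4^i}$ onto the set of words of length $4^{i-j}$ over $A_j$.
Fix $a\in A_1$, and let $F_i\subseteq X_-$ consist of the points
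$$\cdots{*}\,{*}\,u^{(i)}u^{(i-1)}\cdots u^{(1)}a\,a\cdots,
\qquad u\in\{0,1\}^{4^i},$$ where $u^{(i)}$ sits at coordinate $0$.
Then $\log|F_i|=4^i\log2$. The word $u^{(j)}$ determines $u$ and ends
before coordinate $2\cdot4^{i-j}$. So $F_i$ is
$(2\cdot4^{i-j},\frac1{2j})$-separated for all $i\ge j$. Thus
$\{F_i\}$ is explosive, and $(X_-,S)$ is not hereditarily lowerable by
Theorem \ref{main1}.

\begin{ex}
There is a TDS which is not D-hereditarily lowerable, although all its
ergodic measures have finite entropy.
\end{ex}

Define $\omega\in\N^\Z$ as follows. Let $\omega_n=1$ for $n\le0$, and
let $\omega_n=j$ if $m^2\le n<(m+1)^2$ where $m\in\N$ is an odd
multiple of $2^{j-1}$. The set $\{n\ge0:\omega_n=j\}$ has density
$2^{-j}$. Let $\Omega$ be the orbit closure of $\omega$ in
$(\N\cup\{\infty\})^\Z$.

The gaps between the places where $\omega$ changes its value tend to
infinity. So each point of $\Omega$ outside the orbit of $\omega$
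changes its value at most once. Consequently every orbit in $X_\Omega$
visits the set $\{x:\iota(x_0)\ne\iota(x_1)\}$ with frequency zero,
and this set is null for every invariant measure. Each ergodic measure
is therefore carried by some $A_j^\Z$ or by the fixed point
$(\dots,*,*,\dots)$, and it has finite entropy.

On the other hand, let $\mu$ be the product of the uniform measures on
$\prod_{n\in\Z}A_{\omega_n}\subseteq X_\Omega$. For $x$ in this set
and $j\in\N$,
$$\mu(B_n(x,1/j))\le|A_j|^{-|\{0\le l<n:\ \omega_l=j\}|}.$$
Hence $\underline h_\mu(S,x)\ge2^{-j}\log|A_j|=2^j\log2$ for every
$j$, that is, $\underline h_\mu(S,x)=\infty$. By Theorem \ref{main2},
$(X_\Omega,S)$ is not D-hereditarily lowerable.

\begin{thebibliography}{99}

\bibitem{B} R. Bowen, {\it Topological entropy for noncompact sets},
Trans. Amer. Math. Soc. {\bf 184} (1973), 125--136.

\bibitem{BK} M. Brin and A. Katok, {\it On local entropy}, Geometric
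Dynamics, Lecture Notes in Math. {\bf 1007}, Springer, Berlin, 1983,
30--38.

\bibitem{Da} R. O. Davies, {\it Subsets of finite measure in analytic
sets}, Indag. Math. {\bf 14} (1952), 488--489.

\bibitem{FH} D.-J. Feng and W. Huang, {\it Variational principles for
topological entropies of subsets}, J. Funct. Anal. {\bf 263} (2012),
2228--2254.

\bibitem{Ha} J. Hawkes, {\it Trees generated by a simple branching
process}, J. London Math. Soc. (2) {\bf 24} (1981), 373--384.

\bibitem{Ho} J. D. Howroyd, {\it On dimension and on the existence of
sets of finite positive Hausdorff measure}, Proc. London Math. Soc.
(3) {\bf 70} (1995), 581--604.

\bibitem{HYZ1} W. Huang, X. Ye and G. Zhang, {\it Lowering topological
entropy over subsets}, Ergodic Theory Dynam. Systems {\bf 30} (2010),
181--209.

\bibitem{HYZ2} W. Huang, X. Ye and G. Zhang, {\it Lowering topological
entropy over subsets revisited}, Trans. Amer. Math. Soc. {\bf 366}
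(2014), 4423--4442.

\bibitem{HL} X. Huang and Z. Li, {\it Hereditary lowerability of
diagonal entropy scales}, preprint, arXiv:2611.02638.

\bibitem{L1} E. Lindenstrauss, {\it Lowering topological entropy}, J.
Anal. Math. {\bf 67} (1995), 231--267.

\bibitem{L2} E. Lindenstrauss, {\it Mean dimension, small entropy
factors and an embedding theorem}, Inst. Hautes \'Etudes Sci. Publ.
Math. {\bf 89} (1999), 227--262.

\bibitem{Ly} R. Lyons, {\it Random walks and percolation on trees},
Ann. Probab. {\bf 18} (1990), 931--958.

\bibitem{P} Ya. B. Pesin, {\it Dimension Theory in Dynamical Systems},
University of Chicago Press, Chicago, 1997.

\bibitem{SW} M. Shub and B. Weiss, {\it Can one always lower
topological entropy?}, Ergodic Theory Dynam. Systems {\bf 11} (1991),
535--546.

\bibitem{W1} X. Wang, {\it Hereditary lowerability of topological
dynamical systems}, preprint, arXiv:2608.07115.

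\bibitem{W2} X. Wang, {\it Lowering topological entropy and asymptotic
$h$-expansiveness for amenable group actions}, preprint,
arXiv:2510.19613.

\bibitem{YZ} X. Ye and G. Zhang, {\it Entropy points and
applications}, Trans. Amer. Math. Soc. {\bf 359} (2007), 6167--6186.

\end{thebibliography}

\end{document}
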